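\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*), font=\upshape}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\liso}{\lambda^{\mathrm{iso}}}
\newcommand{\lhom}{\lambda^{\mathrm{hom}}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
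\newtheorem*{mainC}{Main Theorem C}
\newtheorem*{mainD}{Main Theorem D}
\numberwithin{equation}{section}

\begin{document}

\title{On the lifting number of an individual valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how long a residue ring must be in order to determine a given wildly ramified complete discretely valued field $K$ of mixed characteristic with arbitrary residue field. J.~Lee and W.~Lee computed the worst case over all fields of a given ramification index. We show that, for every $K$, homomorphisms of residue rings become approximately liftable at length $\nu$ or $\nu+1$, where $\nu$ is the first length at which an integrable derivation of the residue ring fails to lift to the next length. The analogous statement holds for each prescribed precision, and it becomes an exact formula for isomorphisms when the residue field is separably closed. For several classes of residue fields, the least length that determines $K$ up to abstract isomorphism is also $\nu$ or $\nu+1$.

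We further show that the eventual error of lifting is exactly the least different exponent of $K$ over a Cohen subring. As an application, we obtain an Ax-Kochen-Ershov principle at a length depending on the field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how much of a complete discretely valued field can be read from one of its residue rings $\cO_{K,n}=\cO_K/\m_K^n$. Fix a prime $p$ and a positive multiple $e$ of $p$. By a \emph{$(p,e)$-field} we mean a complete $\Z$-valued field $(K,v)$ of mixed characteristic $(0,p)$ with $v(p)=e$. Its residue field $k$ is arbitrary.

\begin{question}\label{question}
Let $K$ be a $(p,e)$-field. What is the least length $N(K)$ of a residue ring that determines $K$ among $(p,e)$-fields? Given $l\ge1$, what is the least $n=\lhom_K(l)$ such that every homomorphism $\cO_{K,n}\to\cO_{L,n}$, with $L$ a $(p,e)$-field, agrees at length $l$ with an embedding $K\to L$? What is the corresponding number $\liso_K(l)$ for isomorphisms?
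\end{question}

\noindent
Bounds depending only on $p$ and $e$ were given by Hou and Keating \cite{HK04} for finite $k$, by J.~Lee and W.~Lee \cite{LL21} for perfect $k$, and by Anscombe, Dittmann and Jahnke \cite{ADJ24} in general. Velavan \cite{Vel26} found the best uniform bound for quotients by powers of $p$. Lee and Lee \cite[Main Theorems A and B]{LL26} then settled the worst case of Question~\ref{question}:
\begin{equation}\label{eq:uniform}
\begin{aligned}
\max_K N(K)&=N_p(e):=e(1+v_p(e))+\Big\lfloor\frac e{p-1}\Big\rfloor+1,\\
\max_K\lhom_K(l)&=\max\{N_p(e),\ l+e-1+ev_p(e)\}.
\end{aligned}
\end{equation}

For a single field with perfect residue field, lifting is a question about the finite extension $K/W(k)[1/p]$ and is governed by its largest ramification break. This is the subject of the work of Fontaine \cite{Fon85}, Yoshida \cite{Yos10} and Suzuki and Yoshida \cite{SY} on the property $(\mathrm P_m)$; see also Monge \cite{Mon}. If $k$ is imperfect, there is no canonical base field. A lifting may move a $p$-basis as well as a uniformizer, and Krasner's lemma can be far from optimal over every Cohen subring (Example~\ref{ex:family}).

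We approach Question~\ref{question} through derivations. Call a derivation $d$ of $\cO_{K,m}$ \emph{$l$-integrable} if there is a ring homomorphism
\[
\cO_{K,m}\longrightarrow\cO_{K,m}[[s]],\qquad x\longmapsto x+d(x)s+d_2(x)s^2+\cdots
\]
in which $d,d_2,\dots$ take values in $\m_K^l\cO_{K,m}$. For $l=0$ these are the integrable derivations of \cite{Mat82}. Put
\[
\nu_K(l)=\min\{m:\text{some $l$-integrable derivation of $\cO_{K,m}$ does not lift to $\cO_{K,m+1}$}\}
\]
and $\nu_K=\nu_K(0)$. Let $\delta_K$ be the least exponent of the different of $\cO_K$ over a Cohen subring.

\begin{mainA}[Theorem \ref{thm:A}]
Every $(p,e)$-field satisfies $\delta_K\le N(K)\le\nu_K+1$. Moreover,
\[
N(K)\in\{\nu_K,\ \nu_K+1\}
\]
if $k$ is infinite and has a separating transcendence basis over $\F_p$, or if $[k:k^p]$ is uncountable. If $k$ is algebraically closed, then $N(K)=\nu_K$.
\end{mainA}

\noindent
The first class contains all infinite finitely generated fields of characteristic $p$ and their separable algebraic extensions. The hypotheses on $k$ are used to control its automorphisms. For the lifting of a given homomorphism no hypothesis is needed.

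\begin{mainB}[Theorem \ref{thm:B}]
For every $(p,e)$-field $K$ and every $l\ge1$,
\[
\nu_K(l)\ \le\ \lhom_K(l)\ \le\ \nu_K(l-1)+1\ \le\ \nu_K(l)+1 .
\]
If $k$ is infinite, the same inequalities hold for $\liso_K(l)$. If $k$ is separably closed, then $\liso_K(l)=\nu_K(l)$.
\end{mainB}

\noindent
The ambiguity of one cannot be resolved in terms of the function $\nu_K(\cdot)$ (Remark~\ref{rem:sharp}). For perfect $k$, Main Theorem B is a form of the results on $(\mathrm P_m)$ just cited; its new content is the imperfect case. The main point is the lower bound. We must show that if all perturbations of an equation for $\cO_K$ can be undone one at a time, then they can be undone in a formal family. We do this by N\'eron smoothening and a count of dimensions: if $[k:k^p]=p^r$, a lifting has $r+1$ parameters, and $r+1\le p^r$ leaves too few of them for an inseparable map to reach every perturbation.

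At high precision the answer is exact and explicit for all fields.

\begin{mainC}[Theorem \ref{thm:C}]
Put $c_K=\lfloor\min\{e,\delta_K-e+1\}/(p-1)\rfloor+2$. For every $(p,e)$-field $K$ we have $\lhom_K(l)\le\delta_K+\max\{l,c_K\}$ for all $l\ge 1$, and
\[
\liso_K(l)=\lhom_K(l)=l+\delta_K\qquad\text{for } l\ge c_K .
\]
\end{mainC}

\noindent
We always have $e\le\delta_K\le e-1+ev_p(e)$. Thus Main Theorem C contains both upper bounds in \eqref{eq:uniform} and lowers them by at least $e-1+ev_p(e)-\delta_K$. Its own upper bound comes from applying \cite[Proposition 3.2]{LL26} to a well-chosen Cohen subring.

For a finitely ramified henselian field $(K,v)$, let $K^\circ$ be the fraction field of $\varprojlim_n\cO_{K,n}$.

\begin{mainD}[Theorem \ref{thm:D}]
Let $(K,v)$ and $(L,w)$ be henselian of mixed characteristic $(0,p)$ and initial ramification index $e$, and let $n\ge\min\{\nu_{K^\circ}+1,\ \delta_{K^\circ}+c_{K^\circ}\}$. Then
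\[
(K,v)\equiv(L,w)\iff \cO_{K,n}\equiv\cO_{L,n}\ \text{ and }\ vK\equiv wL .
\]
\end{mainD}

Section~\ref{sec:prelim} treats presentations of valuation rings, their derivations, and the smoothening argument. Section~\ref{sec:lifting} proves Main Theorems A, B and C and computes examples. Section~\ref{sec:AKE} contains the model-theoretic application.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $p\mid e$; in particular $e\ge2$. Until Section~\ref{sec:AKE}, $K$ and $L$ are $(p,e)$-fields. We write $R=\cO_K$, $\m=\m_K$, $k=R/\m$ and $R_n=R/\m^n$, and we extend $v$ to an algebraic closure of $K$. Embeddings are embeddings of valued fields. Any local homomorphism $R\to\cO_L$ defines an embedding $K\to L$, which is an isomorphism if it is surjective on residue fields. A derivation of $R_m$ \emph{lifts} if it is induced by a derivation of $R_{m+1}$. Derivations are taken over $\Z$. Given a homomorphism $\psi:S\to A$, a \emph{$\psi$-derivation} is a derivation $S\to A$ for the module structure defined by $\psi$.

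\begin{definition}
The \emph{lifting number} $N(K)$ is the least $n\ge1$ such that $R_n\cong\cO_{L,n}$ implies $K\cong L$ for all $L$. For $l\ge1$, let $\lhom_K(l)$ (resp., $\liso_K(l)$) be the least $n\ge l$ such that, for all $L$ and every homomorphism (resp., isomorphism) $\varphi:R_n\to\cO_{L,n}$, some embedding $K\to L$ induces the same map $R_l\to\cO_{L,l}$ as $\varphi$.
\end{definition}

\noindent
Each of these properties passes from $n$ to $n+1$, and $N(K)\le\liso_K(l)\le\lhom_K(l)$.

\subsection{Presentations and lifting homomorphisms}
Choose a Cohen subring $C\subset R$ with residue field $k$, a uniformizer $\pi$, and elements $(t_i)_{i\in I}$ of $C$ lifting a $p$-basis of $k$. Put
\[
S=C[[X]],\qquad \n=(p,X),\qquad t_0=X,\qquad I_0=I\sqcup\{0\},
\]
and let $\rho:S\to R$ be the $C$-algebra surjection with $\rho(X)=\pi$. Choose $h\in X^eS^\times$ with $\rho(h)=p$ and put $f=h-p$. For any $h\in X^eS^\times$, the ring $S/(h-p)$ is the valuation ring of a $(p,e)$-field with uniformizer $X$. Hence
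\[
R=S/(f),\qquad R_n=S/(f,X^n).
\]
We call these data a \emph{presentation} of $R$.

\begin{fact}[see {\cite[Lemma 2.8]{LL26}}]\label{fact:universal}
Let $A$ be a complete local ring and $\iota:k\to A/\m_A$ a field embedding. Let $a_0\in\m_A$, and let $a_i\in A$ lift $\iota(\bar t_i)$ for $i\in I$. There is a unique local homomorphism $S\to A$ inducing $\iota$ and sending $t_i$ to $a_i$ for all $i\in I_0$.
\end{fact}

The following consequences, for $A$ complete Noetherian local and $\mathfrak a$ a proper ideal, will be used without comment. A local homomorphism $S\to A/\mathfrak a$ lifts to $A$, with any prescribed lifts of the images of the $t_i$. Two local homomorphisms $S\to A$ with the same residue map are congruent modulo $\mathfrak a$ if their values on the $t_i$ are. The same two statements hold for derivations, as one sees by using $A[\epsilon]/(\epsilon^2)$.

\begin{lemma}\label{lem:taylor}
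For every $N\ge1$ there is a polynomial $F_N\in S[Y_i:i\in I_0]$ with the following property. Let $\psi,\psi':S\to A$ be local homomorphisms to a complete Noetherian local ring with the same residue map. Put $y_i=\psi'(t_i)-\psi(t_i)$, and let $\mathfrak a$ be a proper ideal containing $\psi(\n)$ and all $y_i$. Then
\[
\psi'(f)\equiv\psi(F_N)(y)\pmod{\mathfrak a^N}.
\]
\end{lemma}

\begin{proof}
The ring $\Lambda=S[Y]/(\n,Y)^N$ is local with nilpotent maximal ideal. Let $\tau:S\to\Lambda$ induce the identity on $k$ and send $t_i$ to $t_i+Y_i$, and let $F_N$ represent $\tau(f)$. Compose $\tau$ with the map $\Lambda\to A/\mathfrak a^N$ given by $\psi$ and $Y_i\mapsto y_i$. By uniqueness in Fact~\ref{fact:universal}, the composite is the reduction of $\psi'$.
\end{proof}

\noindent
Note that each $F_N$ involves finitely many variables, even if $I$ is infinite.

\subsection{Derivations and the different}
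Let $\theta:S\to R$ be local and let $\xi$ be a $\theta$-derivation. Since $h\in X^eS$ and $p\mid e$,
\begin{equation}\label{eq:xif}
\xi(f)=\xi(h)\in\m^e .
\end{equation}

\begin{lemma}\label{lem:obstruction}
Let $m\ge1$. Let $\theta:S\to R$ be a surjective homomorphism with $\theta(f)\in\m^m$, and let $\xi$ be a $\theta$-derivation with $\xi(X)\in\m$ and $\xi(f)\in\m^m$. Then $\theta$ induces an automorphism $\alpha$ of $R_m$, and $\xi$ induces $\alpha\circ d$ for a derivation $d$ of $R_m$. This derivation lifts if and only if $\xi(f)\in\m^{m+1}$.
\end{lemma}

\begin{proof}
As $\m=(p,\theta(X))$, the element $\theta(X)$ is a uniformizer. Both $\theta$ and $\xi$ send $(f,X^m)$ into $\m^m$, and a surjective endomorphism of $R_m$ is bijective. This gives $\alpha$ and $d$, and $d(\pi)\in\m R_m$.

Let $\zeta$ be any derivation of $S$ inducing $d$ with $\zeta(X)\in XS$, and write $\zeta(f)=af+bX^m$. Reducing modulo $X$ shows $a\in XS$. The difference $\xi-\theta\zeta$ is $\pi^m$ times a $\theta$-derivation, so \eqref{eq:xif} gives
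\[
\xi(f)\equiv\theta\zeta(f)\equiv\theta(b)\theta(X)^m\pmod{\m^{m+1}} .
\]
Also $\rho\zeta(f)=\rho(b)\pi^m$. Thus $\xi(f)\in\m^{m+1}$ if and only if $b\in\n$, if and only if $\zeta$ induces a derivation of $R_{m+1}$. Such $\zeta$ exist, and every lift of $d$ is induced by one of them. The assertion follows.
\end{proof}

Let $E\in C[X]$ be the Eisenstein polynomial of $\pi$. It generates $\ker\rho$, so $f$ and $E$ differ by a unit of $S$. With $\pi'$ running over the other roots of $E$, we have
\begin{equation}\label{eq:product}
E(\pi+y)=y\prod_{\pi'}(y+\pi-\pi').
\end{equation}

\begin{definition}
Put $\Delta_C=v(E'(\pi))=v(\rho(\partial_Xf))$ and $\kappa_C=\max_{\pi'}v(\pi-\pi')$. Since $R=C[\pi]$, neither depends on $\pi$. Put
\[
\delta_K=\min_C\Delta_C,\qquad c_K=\Big\lfloor\frac{\min\{e,\ \delta_K-e+1\}}{p-1}\Big\rfloor+2 .
\]
\end{definition}

\begin{lemma}\label{lem:delta}
For every presentation, $\delta_K$ is the minimum of $v(\xi(f))$ over all $\rho$-derivations $\xi$. In particular $\delta_K\ge e$.
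\end{lemma}

\begin{proof}
Call this minimum $\delta'$. By Lemma~\ref{lem:obstruction} with $\theta=\rho$, the least $m$ for which some derivation $R_m\to\m R_m$ fails to lift is $\delta'+1$. Hence $\delta'$ is independent of the presentation, and $\delta'\le\delta_K$.

Choose $\xi$ with $v(\xi(f))=\delta'$. If $\Delta_C=\delta'$, we are done. Otherwise, adding $\rho\partial_X$ to $\xi$ if necessary and multiplying by a unit, we may assume $\xi(X)=1$. For $i\in I$ choose $x_i\in S$ lifting $\xi(t_i)$. Let $\sigma:S\to S$ induce the identity on $k$, fix $X$, and send $t_i$ to $t_i-x_iX$. It is the identity on the $\n$-adic graded ring, hence an automorphism. Now $\rho\sigma$ is a presentation with Cohen subring $C'=\rho\sigma(C)$ and equation $\sigma^{-1}(f)$. Since $\xi\sigma(X)=1$ and $\xi\sigma(t_i)=-\pi\xi(x_i)$, we have
\[
\xi\sigma=\rho\sigma\partial_X+\pi\eta
\]
for a $\rho\sigma$-derivation $\eta$. Evaluate at $\sigma^{-1}(f)$. The left side has value $\delta'$ and the last term has larger value. So $\Delta_{C'}=\delta'$. The final assertion follows from \eqref{eq:xif}.
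\end{proof}

\noindent
Thus $\delta_K$ is the least value of a coefficient in the relation between $d\pi$ and the $dt_i$. This is the length of the torsion of the completed module of differentials, which was studied by Kurihara \cite{Kur87}.

The next estimate slightly refines \cite[Lemma 2.17]{LL26} and uses the same Taylor expansion.

\begin{lemma}\label{lem:kappa}
We have $\Delta_C\le e-1+ev_p(e)$ and $1\le\kappa_C\le1+\min\{e,\Delta_C-e+1\}/(p-1)$.
\end{lemma}

\begin{proof}
Write $E=\sum a_iX^i$ and $E(\pi+Y)=\sum_{j\ge1} b_jY^j$. The nonzero terms $ia_i\pi^{i-1}$ of $E'(\pi)$ have distinct values modulo $e$, so each has value at least $\Delta_C$. The term $i=e$ gives the first inequality. From $j\binom ij=i\binom{i-1}{j-1}$ we get $v(b_j)\ge\Delta_C-(j-1)-ev_p(j)$. All roots of $E$ have value $1$, so $\kappa_C\ge1$ and $v(b_j)\ge e-j$. The Newton polygon gives $j\ge2$ with $v(b_j)=\Delta_C-(j-1)\kappa_C$. For this $j$,
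\[
(j-1)(\kappa_C-1)\le\min\{ev_p(j),\ \Delta_C-e+1\}.
\]
If $\kappa_C>1$, then $p\mid j$, and we conclude from $j-1\ge(p-1)v_p(j)\ge p-1$.
\end{proof}

Krasner's lemma yields the following bound.

\begin{fact}[{\cite[Lemma 2.8 and Proposition 3.2(i)]{LL26}}]\label{fact:krasner}
For every Cohen subring $C$ and every $l\ge1$, we have $\lhom_K(l)\le\Delta_C+\max\{l,\lfloor\kappa_C\rfloor+1\}$.
\end{fact}

\subsection{Smoothening and formal sections}

\begin{fact}[{\cite[Section 3.1, Theorem 3]{BLR90}}]\label{fact:neron}
Let $\mathcal Y$ be an $R$-scheme of finite type with smooth generic fibre. There is a proper morphism $\mathcal Y'\to\mathcal Y$, an isomorphism on generic fibres, such that every $R$-point of $\mathcal Y$ lifts to the $R$-smooth locus of $\mathcal Y'$.
\end{fact}

\begin{lemma}\label{lem:sard}
Suppose that $k$ is infinite and put $q=[k:k^p]$. Let $V$ be a $k$-scheme of finite type with $\dim V\le q$, let $\phi$ be a regular function on $V$, and let $\Sigma\subset V(k)$. If $d\phi\in\Omega_{V/k}$ vanishes at every point of $\Sigma$, then some fibre of $\phi:\Sigma\to k$ is finite (possibly empty).
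\end{lemma}

\begin{proof}
Fix a basis $(\beta_j)$ of $k$ over $k^p$. Let $Z$ be a reduced irreducible component of the closure of $\Sigma$. The sheaf $\Omega_{Z/k}$ is free on a dense open subset, and $d\phi$ vanishes on a dense set of points. Hence $d\phi=0$ in $\Omega_{k(Z)/k}$, which means that $\phi$ lies in the compositum $k\cdot k(Z)^p$ \cite[Section 26]{Mat86}. So on a dense open subset of $Z$ we can write
\begin{equation}\label{eq:frob}
\phi=\sum_j\beta_j\phi_j^p,
\end{equation}
a finite sum with regular functions $\phi_j$. By Noetherian induction, $\Sigma$ is covered by finitely many locally closed subschemes, on each of which $\phi$ has the form \eqref{eq:frob}.

If $q$ is infinite, then $\phi(\Sigma)$ lies in a finite-dimensional $k^p$-subspace of $k$, and some fibre is empty. If $q$ is finite, we have finitely many morphisms $(\phi_j)_j$ from schemes of dimension at most $q$ to $\mathbb A^q_k$. They all have finite fibres over some nonempty open set, and this set contains a rational point $(x_j)$ because $k$ is infinite. The fibre of $\phi:\Sigma\to k$ over $\sum\beta_jx_j^p$ is then finite.
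\end{proof}

\begin{proposition}\label{prop:section}
Suppose that $k$ is infinite. Let $\cA$ be a smooth affine $R$-scheme of relative dimension at most $[k:k^p]$, and let $F$ be a regular function on $\cA$. Let $\Sigma\subset\cA(R)$ be such that $F(\Sigma)$ is contained in $\m^m$ and maps onto $\m^m/\m^{m+2}$. Then there is a point $a(s)\in\cA(R[[s]])$ with
\[
a(0)\in\Sigma\quad\text{and}\quad F(a(s))=F(a(0))+\pi^ms .
\]
\end{proposition}

\begin{proof}
Let $\mathcal Y\subset\cA\times\mathbb A^1$ be defined by $F=\pi^mz$. Its generic fibre is $\cA_K$. Let $\mathcal U$ be the smooth locus given by Fact~\ref{fact:neron}, and let $V$ be its special fibre, so that $\dim V\le[k:k^p]$. We regard $\Sigma$ as a subset of $\mathcal U(R)$, with image $\bar\Sigma$ in $V(k)$. The function $z$ is regular on $\mathcal U$ and maps $\Sigma$ onto $R/\m^2$. Let $\phi$ be its restriction to $V$.

For $a\in\Sigma$, identify the completed local ring of $\mathcal U$ at $\bar a$ with $R[[x_1,\dots,x_r]]$ so that $a$ is the origin, and write
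\[
z=z(a)+\sum_i\gamma_ix_i+(\text{terms of degree}\ge2).
\]
The $R$-points with reduction $\bar a$ correspond to tuples $x$ with entries in $\m$.

Suppose that all $\gamma_i$ lie in $\m$, for every $a\in\Sigma$. Then $d\phi$ vanishes on $\bar\Sigma$, and $z(a)$ modulo $\m^2$ depends only on $\bar a$. Every fibre of $R/\m^2\to k$ is infinite, so every fibre of $\phi:\bar\Sigma\to k$ is infinite. This contradicts Lemma~\ref{lem:sard}.

Hence some $\gamma_i$ is a unit for some $a$. Set the other coordinates equal to zero and solve $z=z(a)+s$ for $x_i\in sR[[s]]$. The image in $\cA$ of the resulting point is as required.
\end{proof}

\section{Approximate lifting and lifting numbers}\label{sec:lifting}

\subsection{Integrable derivations}

\begin{definition}
Let $l\ge0$. A derivation $d$ of $R_m$ is \emph{$l$-integrable} if it is the coefficient of $s$ in a ring homomorphism $D:R_m\to R_m[[s]]$ with $D(x)\equiv x\pmod{\pi^ls}$ for all $x$. Let $\nu_K(l)$ be the least $m\ge1$ for which some $l$-integrable derivation of $R_m$ does not lift. Put $\nu_K=\nu_K(0)$.
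\end{definition}

\noindent
Clearly $\nu_K(l)\le\nu_K(l+1)$. Finiteness is part of Lemma~\ref{lem:nu} below.

\begin{lemma}\label{lem:arc}
For $m\ge1$ and $l\ge0$, the following are equivalent.
\begin{enumerate}
\item Some $l$-integrable derivation of $R_m$ does not lift.
\item There is a local homomorphism $T:S\to S[[s]]$ with $T\equiv\mathrm{id}\pmod{X^ls}$, $T(X)\in XS[[s]]$, and
\[
T(f)=Uf+GX^m,\qquad U,G\in S[[s]],\quad G(0)=0,\quad G'(0)\in S^\times .
\]
\item There is a local homomorphism $\Theta=\sum_j\theta_js^j:S\to R[[s]]$ with $\theta_0$ surjective, $\Theta\equiv\theta_0\pmod{\pi^ls}$, and
\[
\Theta(X)\in\pi R[[s]],\qquad\Theta(f)\in\pi^mR[[s]],\qquad v(\theta_1(f))=m .
\]
\end{enumerate}
If they hold, one can take $\theta_0=\rho$ in \textup{(iii)}.
\end{lemma}

\begin{proof}
(i) $\Rightarrow$ (ii): let $D$ integrate the given derivation. Since $D(\pi)$ is nilpotent, its coefficients lie in $\m R_m$. Lift the composite $S\to R_m\to R_m[[s]]$ to $T$, choosing $T(t_i)\in t_i+X^lsS[[s]]$ and $T(X)\in XS[[s]]$. The coefficients of $T(f)$ lie in $(f,X^m)$ and its constant term is $f$. This gives $U$ and $G$ with $G(0)=0$. By Lemma~\ref{lem:obstruction} with $\theta=\rho$, the coefficient $G'(0)$ is a unit.

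(ii) $\Rightarrow$ (iii): apply $\rho$ to the coefficients of $T$. This gives $\theta_0=\rho$.

(iii) $\Rightarrow$ (i): let $\alpha$ and $d$ be given by Lemma~\ref{lem:obstruction} for $\theta_0$ and $\theta_1$. Then $d$ does not lift. The map $\Theta$ induces a homomorphism $R_m\to R_m[[s]]$, and applying $\alpha^{-1}$ to its coefficients shows that $d$ is $l$-integrable.
\end{proof}

\begin{lemma}\label{lem:nu}
Let $l\ge0$ and put $M=\Delta_C+\max\{l,\lceil\kappa_C\rceil\}$.
\begin{enumerate}
\item We have $\delta_K+l\le\nu_K(l)\le M$.
\item Let $m$ and $\Theta$ be as in Lemma~\ref{lem:arc}\textup{(iii)}, with $\theta_0=\rho$. If $\Theta(f)\equiv f(\Theta(X))$ modulo $\pi^{m+1}$, then $m\ge M$.
\item If $k$ is perfect, then $\nu_K(l)=\delta_K+\max\{l,\lceil\kappa_C\rceil\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $v$ to power series by taking the least value of a coefficient. This is a valuation on $\cO_{K'}[[s]]$ for each finite extension $K'/K$. Let $0\ne y\in\pi sR[[s]]$ and $r=v(y)$. Since $y(0)=0$, formula \eqref{eq:product} gives
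\begin{equation}\label{eq:gauss}
v(f(\pi+y))=r+\sum_{\pi'}\min\{r,v(\pi-\pi')\}\le r+\Delta_C,
\end{equation}
with equality if and only if $r\ge\kappa_C$. The coefficient of $s$ in $f(\pi+y)$ has value $v(y'(0))+\Delta_C$, which is at least $r+\Delta_C$.

(i) If $\theta_0=\rho$ in Lemma~\ref{lem:arc}(iii), then $\theta_1$ is $\pi^l$ times a $\rho$-derivation. So Lemma~\ref{lem:delta} gives the lower bound. For the upper bound use the $C$-algebra map $\Theta$ with $\Theta(X)=\pi+\pi^rs$, where $r=\max\{l,\lceil\kappa_C\rceil\}$.

(ii) Take $y=\Theta(X)-\pi$, so that $r\ge l$. Both $f(\pi+y)$ and its coefficient of $s$ have value $m$. Hence equality holds in \eqref{eq:gauss}, and $m=r+\Delta_C\ge M$.

(iii) Here $C$ is unique, and every $\Theta$ with $\theta_0=\rho$ is a $C$-algebra map. Apply (i) and (ii).
\end{proof}

\subsection{Approximate lifting}

\begin{proposition}\label{prop:upper}
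For every $l\ge0$ we have $\lhom_K(l+1)\le\nu_K(l)+1$.
\end{proposition}

\begin{proof}
Put $m=\nu_K(l)\ge e+l$ and take $T,U,G$ as in Lemma~\ref{lem:arc}(ii). Let $\varphi:R_{m+1}\to\cO_{L,m+1}$ be a homomorphism, and lift it to $\psi:S\to\cO_L$. Then $\psi(h)\equiv p\pmod{\m_L^{e+1}}$, so $\varpi=\psi(X)$ is a uniformizer. Write $\psi(f)=c\varpi^m$ with $c\in\m_L$. Applying $\psi$ to coefficients, we get
\[
\psi(T(f))=\varpi^m\big(c\,\psi(U)+\psi(G)\big).
\]
The series in parentheses has constant term in $\m_L$ and a unit as linear coefficient. By Hensel's lemma it has a zero $b\in\m_L$. The local homomorphism
\[
S\longrightarrow\cO_L,\qquad x\longmapsto\psi(T(x))|_{s=b}
\]
kills $f$ and is congruent to $\psi$ modulo $\varpi^{l+1}$. It defines the required embedding.
\end{proof}

For separably closed $k$ we can also lift isomorphisms at length $\nu_K(l)$ itself. We use Artin approximation \cite[Theorem 1.10]{Art69} in the following form: a polynomial equation over $R[s]$ that has a solution in $R[[s]]$ has one in an \'etale $R[s]$-algebra $A$ with $A/\pi A\ne0$.

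\begin{proposition}\label{prop:sepclosed}
If $k$ is separably closed and $l\ge1$, then $\liso_K(l)\le\nu_K(l)$.
\end{proposition}

\begin{proof}
Put $m=\nu_K(l)>e$, $l_0=\max\{l,2\}$, and $l_i=l$ for $i\in I$. Call a local endomorphism $\sigma$ of $S$ \emph{small} if it induces the identity on $k$ and $\sigma(t_i)\in t_i+X^{l_i}S$ for all $i\in I_0$. Let $H\subset k$ be the set of residues $\bar b$ arising from equations
\begin{equation}\label{eq:small}
\sigma(f)=uf+bX^m,\qquad\sigma\text{ small},\quad u,b\in S .
\end{equation}
Reducing modulo $X$ shows $u\equiv1\pmod X$. A composite of small maps is small, and
\[
\sigma\sigma'(f)=\sigma(u')(uf+bX^m)+\sigma(b')\sigma(X)^m .
\]
Since $\sigma(X)\equiv X\pmod{X^2}$, it follows that $H+H\subset H$.

We claim that $H=k$. Take $\Theta$ as in Lemma~\ref{lem:arc}(iii) with $\theta_0=\rho$. After an invertible substitution in $s$, we may assume $\Theta(f)=\pi^ms$. Then $\Theta(h)\equiv\rho(h)\pmod{\pi^{e+1}}$, while $\Theta\equiv\rho\pmod\pi$. So the image of $\Theta(X)/\pi$ in $k[[s]]$ is an $e$-th root of unity with constant term $1$, and therefore equals $1$. Thus $\Theta(t_i)\equiv\rho(t_i)\pmod{\pi^{l_i}}$ for all $i\in I_0$. Put $F(W)=\rho(F_{m+1})((\pi^{l_i}W_i)_i)$. By Lemma~\ref{lem:taylor}, the equation
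\[
F(W)=\pi^ms+\pi^{m+1}Z
\]
in the unknowns $W,Z$ has a solution in $R[[s]]$, hence in an \'etale algebra $A$ as above. The image of $\Spec A/\pi A$ in $\mathbb A^1_k$ is open and nonempty. Each rational point of this image lifts to a $k$-point of $A$, since $k$ is separably closed, and then to an $R$-point. So all but finitely many elements of $k$ are residues of $\pi^{-m}F(w)$ for tuples $w$ in $R$ with $F(w)\in\m^m$.

Given such a tuple, lift its entries to $\tilde w_i\in S$, with $\tilde w_i=0$ for the variables not occurring in $F$. Let $\sigma$ be the small map with $\sigma(t_i)=t_i+X^{l_i}\tilde w_i$. Then $\rho\sigma(f)\equiv F(w)\pmod{\m^{m+1}}$ by Lemma~\ref{lem:taylor}. Hence $H$ is cofinite in the infinite field $k$. As $H+H\subset H$, the claim follows.

Now let $\varphi:R_m\to\cO_{L,m}$ be an isomorphism. Lift it to $\psi:S\to\cO_L$ and write $\psi(f)=c\,\psi(X)^m$ with $c\in\cO_L$. By the claim we can choose \eqref{eq:small} with $\psi(b)\equiv-c\pmod{\m_L}$. Then $\psi\sigma(f)\in\m_L^{m+1}$. So $\psi\sigma$ induces a homomorphism $R_{m+1}\to\cO_{L,m+1}$ that agrees with $\varphi$ at length $l$, and Proposition~\ref{prop:upper} applies to it.
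\end{proof}

\subsection{Optimality}
For $m>e$ and $g\in S$, put $R^g=S/(f+gX^m)$. This is the valuation ring of a $(p,e)$-field, and its residue ring of length $m$ is $R_m$.

\begin{lemma}\label{lem:Ndelta}
We have $N(K)\ge\max\{e+1,\delta_K\}$.
\end{lemma}

\begin{proof}
The equations $X^e-p$ and $X^e+X^{e+1}-p$ over $C$ define fields whose residue ring of length $e$ is $S/(p,X^e)=R_e$. By Lemma~\ref{lem:delta}, their invariants $\delta$ are $e-1+ev_p(e)$ and $e$. These differ, so one of the two fields is not isomorphic to $K$. Thus $N(K)>e$.

Suppose $\delta_K>e+1$, and choose $m\in\{\delta_K-1,\delta_K\}$ prime to $p$. Since $\partial_Xf\in(f,X^m)$, the image of $\partial_X(f+X^m)$ in $S/(f+X^m)$ has value $m-1<\delta_K$. So this ring is not isomorphic to $R$, and $N(K)>m\ge\delta_K-1$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $m>e$ and let $\Phi:R\to R^g$ be an isomorphism. There is a surjective homomorphism $\theta^g:S\to R$ that induces the same automorphism of $R_m$ as $\Phi$ and satisfies
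\[
\theta^g(f)\equiv\rho(g)\pi^m\pmod{\m^{m+2}} .
\]
\end{lemma}

\begin{proof}
Lift $\Phi\rho$ to $\sigma:S\to S$ with $\sigma(X)\in XS$, and write $\sigma(f)=u(f+gX^m)$. Modulo $X^e$ this says $p\equiv up$. Since $S/(X^e)$ has no $p$-torsion, $u\equiv1\pmod{X^e}$. As $e\ge2$, the map $\theta^g=\rho\sigma$ satisfies the congruence. It agrees with $\Phi\rho$ at length $m\ge2$, so it is surjective by completeness.
\end{proof}

\begin{theorem}\label{thm:B}
For every $l\ge1$,
\[
\nu_K(l)\le\lhom_K(l)\le\nu_K(l-1)+1 .
\]
If $k$ is infinite, then $\nu_K(l)\le\liso_K(l)$, with equality if $k$ is separably closed.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:upper} and \ref{prop:sepclosed}, only the lower bounds remain.

\medskip
\textbf{Case 1}: $k$ is infinite. Put $m=\liso_K(l)$, which exceeds $e$ by Lemma~\ref{lem:Ndelta}. For each $g\in S$ there is an isomorphism $R\to R^g$ inducing the identity on $R_l$. The map $\theta^g$ of Lemma~\ref{lem:perturb} therefore induces the identity on $k$, and $\theta^g(t_i)=\rho(t_i)+\pi^lw_i^g$ with $w^g_i\in R$.

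Let $J\subset I_0$ index the variables of $F_{m+2}$, and put $F(W)=\rho(F_{m+2})(\pi^lW)$. The set $J$ is finite and $|J|\le[k:k^p]$, because $|I|+1\le p^{|I|}$ when $I$ is finite. By Lemma~\ref{lem:taylor}, the points $w^g=(w_i^g)_{i\in J}$ satisfy $F(w^g)\equiv\rho(g)\pi^m\pmod{\m^{m+2}}$. So Proposition~\ref{prop:section} applies to $\cA=\mathbb A^J_R$ and $\Sigma=\{w^g:g\in S\}$. It gives $g\in S$ and $w(s)\in R[[s]]^J$ with
\[
w(0)=w^g,\qquad F(w(s))=F(w^g)+\pi^ms .
\]
Put $w_i(s)=w_i^g$ for $i\notin J$. Let $\Theta:S\to R[[s]]$ induce the identity on $k$ and send $t_i$ to $\rho(t_i)+\pi^lw_i(s)$. Then $\Theta\equiv\theta^g\pmod{\pi^ls}$, and Lemma~\ref{lem:taylor} gives
\[
\Theta(f)\equiv\pi^m(\rho(g)+s)\pmod{\pi^{m+2}} .
\]
By Lemma~\ref{lem:arc}, $\nu_K(l)\le m=\liso_K(l)\le\lhom_K(l)$.

\medskip
\textbf{Case 2}: $k$ is finite. Let $K'$ have valuation ring $R'=R\otimes_{W(k)}W(\bar k)$, and put $n=\lhom_K(l)$. Let $\varphi:R'_n\to\cO_{L,n}$ be an isomorphism. Its restriction to $R_n$ agrees at length $l$ with an embedding $\Phi:R\to\cO_L$. The residue map of $\varphi$ lifts uniquely to $W(\bar k)\to\cO_L$. By uniqueness, this lift is compatible with $\varphi$ and agrees with $\Phi$ on $W(k)$. Together they define $R'\to\cO_L$, agreeing with $\varphi$ at length $l$. Hence $\liso_{K'}(l)\le n$. Lemma~\ref{lem:nu}(iii) and Case 1 give $\nu_K(l)=\nu_{K'}(l)\le n$.
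\end{proof}

\begin{theorem}\label{thm:C}
For every $l\ge1$ we have $\lhom_K(l)\le\delta_K+\max\{l,c_K\}$. If $l\ge c_K$, then $\liso_K(l)=\lhom_K(l)=l+\delta_K$.
\end{theorem}

\begin{proof}
Choose $C$ with $\Delta_C=\delta_K$. Then $\lfloor\kappa_C\rfloor+1\le c_K$ by Lemma~\ref{lem:kappa}, and Fact~\ref{fact:krasner} gives the upper bound. If $k$ is infinite, then $\liso_K(l)\ge\nu_K(l)\ge l+\delta_K$ by Theorem~\ref{thm:B} and Lemma~\ref{lem:nu}(i).

Let $k$ be finite and $l\ge c_K$. Suppose that $\liso_K(l)\le m$, where $m=l+\delta_K-1>e$. Lemma~\ref{lem:perturb} with $g=1$ gives a $C$-algebra map $\theta:S\to R$ with $v(\theta(f))=m$ and $y=\theta(X)-\pi\in\m^l$. Since $l>\kappa_C$, formula \eqref{eq:product} gives $v(\theta(f))=v(y)+\delta_K>m$, a contradiction.
\end{proof}

\subsection{Lifting numbers}
An abstract isomorphism $R\to R^g$ may act nontrivially on $k$. In the first two cases of the next theorem, its effect on $f$ is still described by a scheme small enough for Proposition~\ref{prop:section}.

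\begin{theorem}\label{thm:A}
Every $(p,e)$-field satisfies
\[
\max\{e+1,\delta_K\}\le N(K)\le\min\{\nu_K+1,\ \delta_K+c_K\}.
\]
Moreover, $N(K)\ge\nu_K$ in each of the following cases:
\begin{enumerate}
\item $k$ is infinite and has a separating transcendence basis over $\F_p$;
\item $k$ is algebraically closed;
\item $[k:k^p]$ is uncountable.
\end{enumerate}
In case \textup{(ii)}, $N(K)=\nu_K=\delta_K+\lceil\kappa_C\rceil$.
\end{theorem}

\begin{proof}
The displayed bounds follow from Lemma~\ref{lem:Ndelta} and from Theorems~\ref{thm:B} and \ref{thm:C} with $l=1$. Put $m=N(K)>e$. Then $R\cong R^g$ for every $g\in S$, and we have maps $\theta^g$ as in Lemma~\ref{lem:perturb}. We must show $\nu_K\le m$.

\medskip
\textbf{Case (i)}: choose the $t_i$, $i\in I$, to lift a separating transcendence basis; such a basis is a $p$-basis. Consider all homomorphisms $A\to C$, $Y_i\mapsto t_i$, where $J\subset I$ is finite and $A$ is \'etale over $\Z[Y_i:i\in J]$. Taking tensor products shows that their images form a directed family of subrings. Every element of $k$ is a simple root of a polynomial over $\F_p[\bar t_i:i\in I]$. By Hensel's lemma, the union of these subrings therefore maps onto $k$, and hence onto every $C/p^NC$. So there are one such $A$ and a polynomial $P\in A[X]$ whose image in $S$ is congruent to $f$ modulo $\n^{m+2}$.

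Put $\cA=\Spec (A\otimes_\Z R)[W]$ and $F=P(\pi W)$. Then $\cA$ is smooth of relative dimension $|J|+1\le p^{|J|}\le[k:k^p]$. Each $\theta^g$ gives an $R$-point $(\theta^g|_A,\theta^g(X)/\pi)$ of $\cA$, at which $F\equiv\rho(g)\pi^m\pmod{\m^{m+2}}$. Proposition~\ref{prop:section} extends one of these points to an $R[[s]]$-point $(\chi,w(s))$, where $\chi:A\to R[[s]]$.

Let $\Theta:S\to R[[s]]$ have the same residue map as this $\theta^g$, with
\[
\Theta(X)=\pi w(s),\qquad\Theta(t_i)=\chi(Y_i)\ \ (i\in J),\qquad\Theta(t_i)=\theta^g(t_i)\ \ (i\in I\setminus J).
\]
Then $\Theta\equiv\theta^g\pmod s$. The maps $\Theta|_A$ and $\chi$ agree on the $Y_i$ and modulo $s$, so they are equal by \'etaleness. Since $\Theta(\n)\subset\pi R[[s]]$, we obtain
\begin{equation}\label{eq:goal}
\Theta(f)\equiv\pi^m(\rho(g)+s)\pmod{\pi^{m+2}} .
\end{equation}
Lemma~\ref{lem:arc} with $l=0$ gives $\nu_K\le m$.

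\medskip
\textbf{Case (ii)}: here $C=W(k)$. For $a=(a_e,\dots,a_{m-1})\in k^{m-e}$ with $a_e\ne0$, put $f_a=\sum_i[a_i]X^i-p$, where $[\,\cdot\,]$ is the Teichm\"uller lift. Let $O$ be the set of those $a$ for which $f_a$ has a root in $\m R_m$. Such a root generates $\m R_m$, since $m>e$. So $a\in O$ if and only if $S/(f_a,X^m)\cong R_m$ as $C$-algebras. Expanding $p$ in powers of $\pi$ shows that $O$ is nonempty. Membership in $O$ is the solvability of a system of polynomial equations in Witt coordinates, so $O$ is constructible.

Let $k_1$ be the smallest field of definition of the ideal of the closure $\bar O$. If an automorphism of $R_m$ induces $\gamma$ on $k$, it is $W(\gamma)$-semilinear. Hence $\gamma(O)=O$, and $\gamma$ fixes $k_1$ pointwise. The points algebraic over $k_1$ are dense in $\bar O$, so $O$ contains such a point $a$. Since $m=N(K)$, we may replace $R$ by the isomorphic ring $S/(f_a)$ and assume $f=f_a$. This does not change $O$.

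Choose the maps $\theta^g$ for this presentation. Then $\theta^g(f)=f_{a'}(\theta^g(X))$, where $a'$ is the image of $a$ under the residue map of $\theta^g$. This is one of the finitely many conjugates of $a$ over $k_1$. Let $\cA$ be a disjoint union of affine lines indexed by these conjugates, with $F=f_{a'}(\pi W)$ on the line of index $a'$. Apply Proposition~\ref{prop:section} to the points $(a',\theta^g(X)/\pi)$, obtaining $g$ and a series $w(s)$. The map $\Theta$ with $\Theta|_C=\theta^g|_C$ and $\Theta(X)=\pi w(s)$ satisfies \eqref{eq:goal}. Thus $\nu_K\le m$.

Conversely, Theorem~\ref{thm:B} and Lemma~\ref{lem:nu}(iii) give
\[
N(K)\le\liso_K(1)=\nu_K(1)=\delta_K+\lceil\kappa_C\rceil=\nu_K .
\]

\medskip
\textbf{Case (iii)}: as $I$ is uncountable, there is $i\in I$ such that $Y_i$ occurs in none of the polynomials $F_N$. Let $T:S\to S[[s]]$ induce the identity on $k$, send $t_i$ to $t_i+s$, and fix all other $t_j$, $j\in I_0$. Lemma~\ref{lem:taylor} gives $T(f)\equiv F_N(0)\equiv f\pmod{(\n,s)^N}$ for every $N$. So $T(f)=f$, and
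\[
T(f+t_iX^m)=(f+t_iX^m)+sX^m .
\]
Lemma~\ref{lem:arc}(ii), applied to $R^{t_i}\cong R$, gives $\nu_K\le m$.
\end{proof}

In the two examples below, $k$ is any imperfect field and $t$ is one of the $t_i$, $i\in I$.

\begin{example}
Let $h=tX^e$. The map $t\mapsto t+X^ls$ and Lemma~\ref{lem:nu}(i) show that $\delta_K=e$ and $\nu_K(l)=e+l$. Hence $N(K)=e+1$ and $\liso_K(l)=\lhom_K(l)=e+l$ for all $l\ge1$, however large $v_p(e)$ is.
\end{example}

\begin{example}\label{ex:family}
Suppose $v_p(e)=1$, and let
\[
h=X^e+X^a+tX^b,\qquad e<a<2e,\quad p\nmid a,\quad b>a .
\]
Write $f(\pi+Y)=\sum\beta_jY^j$. Then $v(\beta_1)=a-1$ and $v(\beta_p)=e-p$. Also $v(\beta_j)\ge a-j$ for $j<p$, and $v(\beta_j)\ge e-j$ for all $j$. The Newton polygon gives
\[
\Delta_C=a-1,\qquad\kappa_C=1+\frac{a-e}{p-1}.
\]
Over any other Cohen subring, $t$ is a power series in $\pi$, and the same computation gives the same two numbers. We claim that
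\[
\nu_K(l)=\min\big\{b+l,\ a-1+\max\{l,\lceil\kappa_C\rceil\}\big\}.
\]
The inequality $\le$ follows from the map $t\mapsto t+X^ls$ and Lemma~\ref{lem:nu}(i). If $m=\nu_K(l)<b+l$, take $\Theta$ with $\theta_0=\rho$ in Lemma~\ref{lem:arc}(iii). Then $\Theta(f)-f(\Theta(X))=(\Theta(t)-t)\Theta(X)^b$ is divisible by $\pi^{m+1}$, and Lemma~\ref{lem:nu}(ii) proves the claim.

For instance, take $p=2$, $e\ge6$ with $v_2(e)=1$, $a=2e-1$ and $b=2e$. Theorem~\ref{thm:B} gives
\[
\liso_K(l)=\lhom_K(l)=
\begin{cases}
l+2e,&\text{if }1\le l\le e-2,\\
l+2e-2,&\text{if }l\ge e+1.
\end{cases}
\]
Lifting therefore begins at length $2e+1$, whereas Fact~\ref{fact:krasner} requires length $3e-1$ for every Cohen subring, and $N_2(e)=3e+1$. The example also shows that $\lhom_K(l)$ need not have the form $\max\{n_0,l+\delta_K\}$ suggested by \eqref{eq:uniform}.
\end{example}

\begin{remark}\label{rem:sharp}
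Suppose $(p-1)\mid e$. Let $K=\Q_p(\sqrt[e]{-p})$ and let $K'$ be the completion of its maximal unramified extension. For both fields $\Delta_C=e-1+ev_p(e)$ and $\kappa_C=1+e/(p-1)$. So $\nu_K(l)=\nu_{K'}(l)$ for all $l$, and $\nu_K=N_p(e)-1$. We have $N(K)=\liso_K(1)=\nu_K+1$ by \cite[Proposition 3.8]{LL26} and Theorem~\ref{thm:B}, while $N(K')=\liso_{K'}(1)=\nu_K$ by Theorems~\ref{thm:A} and \ref{thm:B}. Thus the last unit depends on the arithmetic of the residue field, as it does in \cite{SY}.

We do not determine this unit in general. We also leave open whether $N(K)\ge\nu_K$ for residue fields other than those in Theorem~\ref{thm:A}.
\end{remark}

\section{An Ax-Kochen-Ershov principle for a fixed field}\label{sec:AKE}

\begin{lemma}\label{lem:separable}
Let $K\subset K'$ be $(p,e)$-fields with separable residue field extension. Then $\delta_{K'}\le\delta_K$, $c_{K'}\le c_K$ and $\nu_{K'}\le\nu_K$.
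\end{lemma}

\begin{proof}
Choose $C$ with $\Delta_C=\delta_K$. By separability, $C$ lies in a Cohen subring $C'$ of $\cO_{K'}$ \cite[Corollary 2.11]{LL26}, and the chosen $p$-basis extends to one of the larger residue field. The same $\pi$, $f$ and $E$ then serve for $K'$, which gives the first two inequalities. A map $\Theta$ as in Lemma~\ref{lem:arc}(iii) with $\theta_0=\rho$ extends to $C'[[X]]\to\cO_{K'}[[s]]$ by keeping the new $t_i$ constant. This gives the third.
\end{proof}

Now let $(K,v)$ be henselian of mixed characteristic $(0,p)$ and initial ramification index $e$; that is, $v(p)$ is $e$ times the least positive value. Then $K^\circ=\operatorname{Frac}(\varprojlim_n\cO_{K,n})$ is a $(p,e)$-field with the same residue rings as $K$. The next theorem replaces the length $N_p(e)$ of \cite[Corollary 4.5]{LL26} by one that depends on $K$ and is never larger.

\begin{theorem}\label{thm:D}
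Let $(K,v)$ and $(L,w)$ be two such fields, and let $n\ge\min\{\nu_{K^\circ}+1,\ \delta_{K^\circ}+c_{K^\circ}\}$. Then $(K,v)\equiv(L,w)$ if and only if $\cO_{K,n}\equiv\cO_{L,n}$ as rings and $vK\equiv wL$ as ordered groups.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency we use the usual coarsening argument. By the Keisler-Shelah theorem there are $\aleph_1$-saturated ultrapowers $K_1$ of $K$ and $L_1$ of $L$ with isomorphic value groups and isomorphic residue rings of length $n$. The residue field extension of $K_1^\circ/K^\circ$ is elementary, hence separable. Lemma~\ref{lem:separable} and Theorem~\ref{thm:A} give $N(K_1^\circ)\le n$. Therefore $K_1^\circ\cong L_1^\circ$.

By saturation, $K_1^\circ$ and $L_1^\circ$ are the residue fields of the finest coarsenings of residue characteristic $0$ \cite[Fact 2.18 and Remark 2.19]{LL26}. These coarsenings are henselian. Their value groups are the quotients by the smallest nonzero convex subgroups, so they are isomorphic. The Ax-Kochen-Ershov theorem in residue characteristic $0$ gives $K_1\equiv L_1$ as fields. The original valuation rings are defined by one ring formula depending only on $p$ and $e$ \cite[Fact 2.20]{LL26}. Hence $(K,v)\equiv(L,w)$.
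\end{proof}

\end{document}
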